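\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title[Almost isometric characterization of super-reflexivity]{Almost isometric
characterization of super-reflexivity and linear type, and the constant of
finite determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $\e>0$ the infinite binary tree embeds with distortion
$1+\e$ into every Banach space which is not super-reflexive. This is the
optimal form of a theorem of Baudier; the best previous bound was $3+\e$. The
same holds for locally finite subsets of real trees, and there is an analogue
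for locally finite subsets of $\ell_p$. For arbitrary locally finite metric
spaces, we prove that passing from the finite subsets to the whole space
multiplies the distortion by at most $25/9+\e$, and that $25/9$ is sharp. This
solves a problem of Ostrovska and Ostrovskii.
\end{abstract}

\maketitle

\section{Introduction and Notation}

All Banach spaces are real. The \emph{distortion} of an injective map $f$ from
a metric space $(M,\rho)$ into a Banach space $X$ is
$\|f\|_{Lip}\|f^{-1}\|_{Lip}$. We write $c_X(M)$ for the infimum of these
distortions, and
$$c_X^{\fin}(M)=\sup\{c_X(F)\ ;\ F\subset M \text{ finite}\}.$$
The space $M$ is \emph{locally finite} if its balls are finite sets. A
\emph{real tree} is a metric space in which any two points are joined by a
unique arc, this arc being isometric to an interval. The vertex set $T$ of the
infinite binary tree, with the graph distance, is a locally finite subset of a
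real tree. The space of finitely supported sequences is $c_{00}$, and $(e_i)$
is its canonical basis.

Bourgain \cite{B} proved that $X$ fails to be super-reflexive exactly when
$c_X^{\fin}(T)<\infty$. Baudier \cite{Ba} showed that $T$ itself then embeds
into $X$, with distortion $216+\e$. His gluing method was developed in
\cite{BL} and led to Ostrovskii's finite determination theorem \cite{O}: there
is a universal $C$ such that $c_X(M)\le C\,c_X^{\fin}(M)$ for all locally
finite $M$. The best value of $C$ that we know of is $3$, due to Catrina and
Ostrovskii \cite{CO}. Finite trees embed almost isometrically into every
non-super-reflexive space (see \cite{AO}), so this gives $c_X(T)\le3$ for such
spaces. An earlier bound of $4$ is reported in \cite{CO}.

Our main result gives the exact value.

\begin{thm}\label{tree}
Let $X$ be a non-super-reflexive Banach space and $M$ a locally finite subset
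of a real tree. Then $c_X(M)=1$. In particular, for every $\e>0$, $T$ embeds
into $X$ with distortion at most $1+\e$.
\end{thm}

In Section 3 we sharpen in the same way the characterization of linear type
given in \cite{Ba}. These results could suggest that $c_X(M)=c_X^{\fin}(M)$
always holds. Ostrovska and Ostrovskii asked whether there is a counterexample
in which the finite subsets embed isometrically (\cite[Problem 5.1]{OO}; see
also \cite{COO}). We show that there is one, and we find the best constant in
the finite determination theorem.

\begin{thm}\label{sharp}\
\begin{enumerate}[a)]
\item For every Banach space $X$ and every locally finite metric space $M$,
$$c_X(M)\le\frac{25}{9}\,c_X^{\fin}(M).$$
\item For every $D<25/9$ there are a Banach space $X$ isomorphic to $\ell_2$
and a locally finite metric space $M$ such that all finite subsets of $M$ embed
isometrically into $X$, and $c_X(M)\ge D$.
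\end{enumerate}
\end{thm}

As in \cite{B} and \cite{Ba}, the failure of super-reflexivity is used through
a theorem of James \cite{J2}. Put $\|a\|_s=\max_k|\sum_{i\ge k}a_i|$ for
$a\in c_{00}$.

\begin{thm}[James]\label{james}
If $X$ is not super-reflexive, then for every $n$ there is a linear map
$S:\R^n\to X$ with $\frac12\|a\|_s\le\|Sa\|\le\|a\|_1$ for all $a\in\R^n$.
\end{thm}

We also use Ramsey's theorem in the manner of Brunel and Sucheston \cite{BS1}.
Given countably many bounded real functions of increasing tuples
$n_1<\dots<n_k$ of integers ($k$ may depend on the function), there is an
infinite set of integers along which each of them converges as $n_1\to\infty$.

\section{Almost isometric characterization of super-reflexivity}

If $f$ and $g$ are almost isometric embeddings of a finite tree, then
$(1-t)f+tg$ may contract different pairs of points by different factors. We
shall build embeddings for which the factor depends essentially on $t$ alone,
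so that it can be divided out. They are then glued by the next lemma. It is an
abstract form of the logarithmic spiral gluing of \cite{OO}, itself a
refinement of the gluing of \cite{Ba}.

Fix $o\in M$ and put $|x|=\rho(x,o)$. An \emph{exhaustion} of $M$ is an
increasing sequence $(M_j)_{j\ge0}$ of finite sets containing $o$, with union
$M$.

\begin{lem}\label{glue}
Let $M$ be locally finite and let $A,B,\Lambda>0$. Suppose that for every
exhaustion $(M_j)$ there are maps $g_s:M\to X$, $s\ge0$, vanishing at $o$, such
that for all $j\ge 0$, $s,s'\in[j,j+1]$ and $x,y\in M_j$,
$$A\rho(x,y)\le\|g_s(x)-g_s(y)\|\le B\rho(x,y),\qquad
\|g_s(x)-g_{s'}(x)\|\le\Lambda|s-s'|\,|x|.$$
Then $c_X(M)\le B/A$.
\end{lem}

\begin{proof}
Let $0<\eta<A/\Lambda$, $s(x)=\eta\log(1+|x|)$ and
$M_j=\{x\,;\,s(x)\le j+1\}$. Define $f(x)=g_{s(x)}(x)$. If $|y|\le|x|$, write
$$f(x)-f(y)=\big(g_{s(x)}(x)-g_{s(x)}(y)\big)+\big(g_{s(x)}(y)-g_{s(y)}(y)\big).$$
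The norm of the first term lies between $A\rho(x,y)$ and $B\rho(x,y)$. The map
$s\mapsto g_s(y)$ is $\Lambda|y|$-Lipschitz on $[s(y),\infty)$, so the norm of
the second is at most
$$\Lambda\eta|y|\log\frac{1+|x|}{1+|y|}\le\Lambda\eta(|x|-|y|)
\le\Lambda\eta\rho(x,y).$$
Thus $c_X(M)\le(B+\Lambda\eta)/(A-\Lambda\eta)$. Let $\eta\to0$.
\end{proof}

Step 1 below is a two-variable version of the construction of equal-signs-additive
norms in \cite{BS2}. Such norms were used for metric embeddings in \cite{OR}.
The use of an approximate eigenvector in Step 2 is borrowed from Lemberg's
proof of Krivine's theorem \cite{L}. Interlaced blocks like those of Step 3 go
back to \cite{J1} and \cite{BS2}.

\begin{proof}[Proof of Theorem \ref{tree}]
Fix $0<\e<1/18$. Finite codimensional subspaces of $X$ are not super-reflexive.
By Theorem \ref{james} and Mazur's lemma (\cite[p.~4]{LT}), we can choose
inductively linear maps $S_n:c_{00}\to X$ such that $S_n$ depends only on the
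first $n$ coordinates, satisfies James' inequalities on $\R^n$, and
$\|S_na\|\le2\|S_na+S_ma'\|$ whenever $n<m$. Hence
\begin{equation}\label{mazur}
\|S_na+S_ma'\|\ge\tfrac13\max(\|S_na\|,\|S_ma'\|)\qquad(n<m).
\end{equation}

\emph{Step 1: stabilization.} Call a seminorm $N$ on $c_{00}\times c_{00}$
\emph{admissible} if $N(a,0)=N(0,a)$ and, denoting this value by $N(a)$,
$$\tfrac12\|a\|_s\le N(a)\le\|a\|_1,\qquad N(a,a')\ge\tfrac13\max(N(a),N(a')).$$
We take three successive limits. All the seminorms involved are dominated by
the $\ell_1$ norm. So it is enough to apply Ramsey's theorem to rational
vectors, and each convergence is uniform on bounded subsets of
$\R^k\times\R^k$.

First, after passing to a subsequence of $(S_n)$, the limit
$$N_1(a,a')=\lim_{n<m,\ n\to\infty}\|S_na+S_ma'\|$$
exists. It is admissible by \eqref{mazur}.

Secondly, there is an infinite set $J$ such that for all $k$ and
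$a,a'\in\R^k$ the limit
$$N_2(a,a')=\lim N_1\Big(\sum_{i=1}^ka_ie_{m_i},\sum_{i=1}^ka'_ie_{m_{k+i}}\Big)$$
exists, where $m_1<\dots<m_{2k}$ are in $J$ and $m_1\to\infty$. The seminorm
$N_2$ is admissible. It is unchanged when zeros are inserted in either
variable.

Thirdly, let $p_1<\dots<p_k$ and $p'_1<\dots<p'_k$ be probability vectors in
$c_{00}$, where $<$ means that the supports are successive. The vector
$\sum a_ip_i$ is a convex combination of copies of $a$ with zeros inserted, so
\begin{equation}\label{convex}
N_2\Big(\sum a_ip_i,\sum a'_ip'_i\Big)\le N_2(a,a').
\end{equation}
Let $N(a,a')$ be the infimum of the left side over all $(p_i)$ and $(p_i')$. We
claim that the left side tends to $N(a,a')$ when the largest coordinate of all
these probability vectors tends to $0$.

Indeed, fix $(p_i),(p'_i)$ which almost attain the infimum. Let
$(\tilde p_i),(\tilde p'_i)$ have coordinates at most $\eta$, with $\eta$
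small. Cut $\tilde p_i$ into successive pieces whose masses are within $2\eta$
of the successive nonzero coordinates of $p_i$, and rescale the pieces to have
exactly those masses. This moves $\tilde p_i$ by $O(\eta)$ in $\ell_1$. Do the
same with $\tilde p'_i$. Then \eqref{convex} gives
$$N_2\Big(\sum a_i\tilde p_i,\sum a'_i\tilde p'_i\Big)\le
N_2\Big(\sum a_ip_i,\sum a'_ip'_i\Big)+O(\eta),$$
which proves the claim.

It follows that $N$ is an admissible seminorm. It is unchanged when, in either
variable, we insert zeros or replace a coordinate $a_i$ by two consecutive
coordinates $\lambda a_i,(1-\lambda)a_i$ with $0\le\lambda\le1$. The reason is
that a convex combination of probability vectors with small coordinates has
small coordinates. A vector obtained from $a$ by finitely many of these
operations is called a \emph{splitting} of $a$.

We come back to $X$ through the following property.
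\begin{itemize}
\item[$(*)$] Given bounded sets $C_j\subset\R^{k_j}\times\R^{k_j}$, $j\ge0$,
there are linear maps $L_j:c_{00}\to X$ such that
$\big|\,\|L_ja+L_{j+1}a'\|-N(a,a')\big|\le\e$ for all $j$ and $(a,a')\in C_j$.
\end{itemize}
Take $L_j=S_{n_j}I_jQ_j$. Here $Q_je_i$ is the uniform probability vector on
the integers of $((i-1)r_j,ir_j]$, and $I_je_i=e_m$, where $m$ is the
$(l_j+i)$-th element of $J$. Choose first the whole sequence $(r_j)$, then
$(l_j)$, then $(n_j)$. If each increases fast enough, then on $C_j$ consecutive
terms of the list
$$N(a,a'),\quad N_2(Q_ja,Q_{j+1}a'),\quad N_1(I_jQ_ja,I_{j+1}Q_{j+1}a'),\quad
\|L_ja+L_{j+1}a'\|$$
differ by at most $\e/3$. This proves $(*)$.

\medskip
\emph{Step 2: a vector almost reversed by the shift.} The right shift $\sigma$
extends to an isometry of the completion of $(c_{00},N(\cdot))$ into itself. It
is not onto, because $N(e_1-\sigma a)\ge\frac12\|e_1-\sigma a\|_s\ge\frac14$.
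For $t\in[0,1]\setminus\{\frac12\}$, the operator $(1-t)I+t\sigma$ is bounded
below by $|1-2t|$. Along a continuous path of operators which are bounded
below, surjectivity is preserved (the method of continuity). Since $I$ is onto,
$I+\sigma$ is not bounded below. So there is $b=(b_1,\dots,b_m)\in c_{00}$ with
$$N(b)=1,\qquad N(b+\sigma b)\le\e.$$

Define a pseudometric on $c_{00}$ by
$$\Delta(a,a')=\sup_{z\in c_{00}}\max\big(|N(a,z)-N(a',z)|,\ |N(z,a)-N(z,a')|\big).$$
We have $\Delta(ta,ta')=|t|\Delta(a,a')$ and $\Delta(a,a')\le N(a-a')$. Also
$\Delta(a,a')=0$ if $a'$ is a splitting of $a$. In particular
\begin{equation}\label{sign}
\Delta(b,-b)=\Delta(\sigma b,-b)\le\e.
\end{equation}
For $0\le\lambda\le1$, compare
\begin{align*}
v_\lambda&=(0,\ \lambda b_1,\ -(1-\lambda)b_1,\ \lambda b_2,\ \dots,\
\lambda b_m,\ -(1-\lambda)b_m),\\
v'_\lambda&=((1-\lambda)b_1,\ \lambda b_1,\ (1-\lambda)b_2,\ \lambda b_2,\
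\dots,\ \lambda b_m,\ 0).
\end{align*}
The vector $v'_\lambda$ is a splitting of $b$, and $v'_\lambda-v_\lambda$ is
$(1-\lambda)(b+\sigma b)$ with zeros inserted. With \eqref{sign} we get
\begin{equation}\label{vl}
\Delta(\pm v_\lambda,b)\le2\e.
\end{equation}

\medskip
\emph{Step 3: the finite trees.} Let $(M_j)$ be an exhaustion of $M$. The arcs
joining the points of $M_j$ form a finite weighted tree, which we root at $o$
and whose vertex set we take to contain $M_j$. Number its edges $1,\dots,n$ in
depth-first order, and let $w_i$ be the length of edge $i$. For $x\in M_j$ put
$$h_j(x)=\sum_{i\in[o,x]}w_i\sum_{l=1}^mb_l\,e_{(l-1)n+i},$$
where $[o,x]$ is the set of edges between $o$ and $x$. Put $h_j=0$ outside
$M_j$.

Let $x\ne y$ be in $M_j$. The edges leading from their last common ancestor to
$x$ and to $y$ form two sets, one of which may be empty. In depth-first order
one of them, $P$, entirely precedes the other, $Q$. Then
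$$h_j(x)-h_j(y)=\pm\sum_{l=1}^mb_l\Big(\sum_{i\in P}w_ie_{(l-1)n+i}
-\sum_{i\in Q}w_ie_{(l-1)n+i}\Big).$$
Up to zero coordinates, this is a splitting of $\pm\rho(x,y)v_\lambda$ with
$\lambda=\sum_{i\in P}w_i/\rho(x,y)$. By \eqref{vl},
\begin{equation}\label{hj}
\Delta(a_j^{xy},b)\le2\e,\qquad\text{where}\quad
a_j^{xy}=\frac{h_j(x)-h_j(y)}{\rho(x,y)}.
\end{equation}

\medskip
\emph{Step 4: gluing.} Let $\kappa(t)=N((1-t)b,tb)$ for $t\in[0,1]$. This
function is $2$-Lipschitz, $\frac16\le\kappa\le1$, and $\kappa(0)=\kappa(1)=1$.
Apply $(*)$ to
$$C_j=\big\{\big((1-t)a_j^{xy},\,ta_{j+1}^{xy}\big)\ ;\ x\ne y\in M_j,\
t\in[0,1]\big\},$$
and define
$$g_{j+t}=\frac{(1-t)L_jh_j+tL_{j+1}h_{j+1}}{\kappa(t)}\qquad(0\le t\le1).$$
The definitions agree at the integers. By \eqref{hj},
$|N((1-t)a_j^{xy},ta_{j+1}^{xy})-\kappa(t)|\le2\e$. Therefore, for
$x,y\in M_j$,
$$(1-18\e)\rho(x,y)\le\|g_{j+t}(x)-g_{j+t}(y)\|\le(1+18\e)\rho(x,y).$$
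Taking $y=o$ and $t\in\{0,1\}$, we see that $L_jh_j(x)$ and $L_{j+1}h_{j+1}(x)$
have norm at most $2|x|$. The functions $(1-t)/\kappa(t)$ and $t/\kappa(t)$ are
Lipschitz with an absolute constant. So Lemma \ref{glue} applies with an
absolute $\Lambda$, and $c_X(M)\le(1+18\e)/(1-18\e)$. Let $\e\to0$.
\end{proof}

\begin{cor}
For every Banach space $X$, $c_X(T)=\infty$ if $X$ is super-reflexive, and
$c_X(T)=1$ otherwise.
\end{cor}

\begin{proof}
Combine Bourgain's theorem \cite{B} with Theorem \ref{tree}.
\end{proof}

\begin{rk}
One cannot take $\e=0$. In a strictly convex space, the isometric image of a
vertex with three neighbours would be the midpoint of the images of any two of
them, which is absurd. The space $(\sum_n\ell_{1+1/n})_2$ is strictly convex
and not super-reflexive.
\end{rk}

\section{Almost isometric characterization of the linear type}

Let $1\le p\le\infty$. We say that $X$ \emph{uniformly contains the
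$\ell_p^n$'s} if, for some $C$ and all $n$, it has a subspace $C$-isomorphic to
$\ell_p^n$.

\begin{thm}\label{lp}
If $X$ uniformly contains the $\ell_p^n$'s, then
$c_X(M)\le c_{\ell_p}^{\fin}(M)$ for every locally finite metric space $M$. In
particular, $c_X(M)=1$ for every locally finite subset $M$ of $\ell_p$.
\end{thm}

The case $X=\ell_p$ is in \cite{OO}. The case $p=2$ is due to Catrina,
Ostrovska and Ostrovskii \cite{COO}, who also stabilize the norm on sums of two
subspaces before gluing.

\begin{proof}
We need the following classical result (\cite{Kr}, \cite{R}, and \cite{J1} for
$p=1,\infty$).

\begin{thm}[James--Krivine]\label{kriv}
Let $1\le p\le\infty$, $C\ge1$, $k\ge1$ and $\e>0$.
\begin{enumerate}[i)]
\item There is $n$ such that every basis $C$-equivalent to the canonical basis
of $\ell_p^n$ has $k$ successive blocks which are $(1+\e)$-equivalent to the
canonical basis of $\ell_p^k$.
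\item If $X$ uniformly contains the $\ell_p^n$'s, each finite codimensional
subspace of $X$ has a subspace $(1+\e)$-isomorphic to $\ell_p^k$.
\end{enumerate}
\end{thm}

In i), we may start with more blocks and keep $k$ of them whose coefficient
vectors have almost equal $\ell_p$ norms. The ratio of the given norm to the
$\ell_p$ norm is then as close to a constant as we wish on their span. For the
$\ell_p$ norm this span is again isometric to $\ell_p^k$. So by iteration the
same can be achieved for finitely many norms at once.

Fix $0<\e<1/12$ and $C>c_{\ell_p}^{\fin}(M)$. By ii) and Mazur's lemma, there
are linear maps $S_n:c_{00}\to X$ satisfying \eqref{mazur}, with
$\|S_na\|\le\|a\|_p$ and $\|S_na\|\to\|a\|_p$ for all $a$. After passing to a
subsequence, the limits
$$N_t(a)=\lim_{n<m,\ n\to\infty}\|(1-t)S_na+tS_ma\|\qquad(0\le t\le1)$$
exist, and
$$\tfrac16\|a\|_p\le N_t(a)\le\|a\|_p=N_0(a)=N_1(a),\qquad
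|N_t(a)-N_{t'}(a)|\le2|t-t'|\,\|a\|_p.$$

Let $(M_j)$ be an exhaustion. Choose $k_j$ such that $M_j$ embeds into
$\ell_p^{k_j}$ with distortion at most $C$. Apply the observation above to the
norms $N_t$, with $t$ in a fine finite net of $[0,1]$. We obtain disjointly
supported subspaces $V_j$ of $(c_{00},\|\cdot\|_p)$, isometric to
$\ell_p^{k_j}$, such that
$$|N_t(a)-\kappa_j(t)|\le\e\qquad(a\in V_j,\ \|a\|_p=1,\ 0\le t\le1).$$
Here $\kappa_j(t)=N_t(u_j)$ for a fixed unit vector $u_j\in V_j$. Take
$h_j:M\to V_j$ with $h_j(o)=0$ and
$\rho(x,y)\le\|h_j(x)-h_j(y)\|_p\le C\rho(x,y)$ on $M_j$.

Choose $n_0<n_1<\cdots$ so large that $\|(1-t)S_{n_j}a+tS_{n_{j+1}}a\|$ is
within $\e$ of $N_t(a)$, for all $t$ and all unit vectors $a\in V_j+V_{j+1}$.
For $0\le t\le1$, set
$$g_{j+\frac t2}=\frac{\big((1-t)S_{n_j}+tS_{n_{j+1}}\big)h_j}{\kappa_j(t)},
\qquad
g_{j+\frac{1+t}2}=\frac{S_{n_{j+1}}\big((1-t)h_j+th_{j+1}\big)}{\|(1-t,t)\|_p}.$$
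These definitions agree at the endpoints. Since $V_j$ and $V_{j+1}$ are
disjointly supported, the first condition of Lemma \ref{glue} holds with
$A=1-12\e$ and $B=C(1+12\e)$. Both denominators are $2$-Lipschitz and at least
$\frac16$, so the second condition holds with $\Lambda$ depending only on $C$.
Let $\e\to0$ and $C\to c_{\ell_p}^{\fin}(M)$.
\end{proof}

Identify $T$ with the set of finite sequences of signs, extended by zeros, and
let $d_p$ be the metric induced by $\ell_p$. Let $p_X$ be the supremum of the
types of $X$.

\begin{cor}
Let $X$ be infinite dimensional and $1\le p<2$. Then $c_X(T,d_p)=1$ if
$p_X\le p$, and $c_X(T,d_p)=\infty$ otherwise.
\end{cor}

\begin{proof}
By \cite[Section 3]{Ba}, each of the conditions $p_X\le p$ and
$c_X(T,d_p)<\infty$ holds exactly when $X$ uniformly contains the
$\ell_p^n$'s. Apply Theorem \ref{lp}.
\end{proof}

The next statement was known with the constants $216$ \cite{BL}, $4$ \cite{OO}
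and $3$ \cite{CO} in place of $1$.

\begin{cor}
If $X$ has no finite cotype, then $c_X(M)=1$ for every locally finite metric
space $M$.
\end{cor}

\begin{proof}
The space $X$ uniformly contains the $\ell_\infty^n$'s \cite{MP}, and finite
metric spaces embed isometrically into $\ell_\infty$.
\end{proof}

\section{The constant of finite determination: upper bound}

The constant $3$ of \cite{CO} comes from Ramsey's theorem, applied to
combinations of two embeddings with positive coefficients. We use three
embeddings and give the middle one a negative coefficient.

\begin{proof}[Proof of Theorem \ref{sharp} a)]
Let $C>c_X^{\fin}(M)$. Choose $f_n:M\to X$ with $f_n(o)=0$ and
$\rho(x,y)\le\|f_n(x)-f_n(y)\|\le C\rho(x,y)$ whenever $|x|,|y|\le n$. For
$x\ne y$, put $v_n=f_n(x)-f_n(y)$ and choose $\varphi_n$ in the unit ball of
$X^*$ with $\varphi_n(v_n)=\|v_n\|$. After passing to a subsequence we may
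assume that, for every pair $x\neq y$,
$$\|v_n\|\to r,\qquad\varphi_n(v_m)\to\alpha,\qquad\varphi_m(v_n)\to\beta
\qquad(n<m,\ n\to\infty).$$
The limits depend on the pair, and $\rho(x,y)\le r\le C\rho(x,y)$.

Let $0\le s\le\frac12$, $l<m<n$, and $w=v_l-sv_m+2sv_n$. As $l\to\infty$,
uniformly in $s$,
$$\varphi_l(w)\to r+s\alpha,\qquad\varphi_m(w)\to\beta-sr+2s\alpha,\qquad
\varphi_n(w)\to(1-s)\beta+2sr.$$
The functional $2(1-s)\varphi_l-(1-s)\varphi_m+\varphi_n$ has norm at most
$4-3s$, and its value at $w$ tends to $(2+s-s^2)r$. With
$u=s-s^2\in[0,\frac14]$,
$$\frac{2+s-s^2}{(4-3s)(1+3s)}=\frac{2+u}{4+9u}\ge\frac9{25}.$$
Hence
$$\frac9{25}\,r-o(1)\le\frac{\|w\|}{1+3s}\le r+o(1).$$
Exchanging the roles of $l$ and $n$, and of $\alpha$ and $\beta$, gives the
same estimate for $w=2sv_l-sv_m+v_n$.

Let $(c_0,c_1,c_2):[0,1]\to\R^3$ be a Lipschitz path which first follows
$(1,-s,2s)/(1+3s)$ from $s=0$ to $s=\frac12$, and then $(2s,-s,1)/(1+3s)$ from
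$s=\frac12$ to $s=0$. It joins $(1,0,0)$ to $(0,0,1)$. Given a small $\e>0$ and
an exhaustion $(M_j)$, put
$$g_{j+t}=c_0(t)f_{n_{2j}}+c_1(t)f_{n_{2j+1}}+c_2(t)f_{n_{2j+2}}
\qquad(0\le t\le1).$$
If $(n_j)$ increases fast enough, the hypotheses of Lemma \ref{glue} hold with
$A=\frac9{25}-\e$, $B=C+\e$ and $\Lambda$ depending only on $C$. The result
follows.
\end{proof}

\section{The constant of finite determination: lower bound}

The space $X$ will contain, for each $n$, a distinguished copy of the $n$-th
piece of $M$. A random norm, in the spirit of Gluskin's spaces \cite{G}, forces
the derivatives of an embedding of $M$ to behave like combinations of these
copies. At large scales the embedding has to leave the first copies, and we
show that it cannot do so with distortion below $25/9$.

In this section $|\cdot|$ denotes Hilbert norms. Lipschitz constants and
operator norms refer to these norms. We use standard concentration inequalities
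\cite{BLM}, Kirszbraun's extension theorem, and the almost everywhere
differentiability of Lipschitz maps from $\R^d$ to a Hilbert space \cite{BeL}.
Fix $1\le D<25/9$ and put
$$\gamma=\frac1{16}\Big(\frac{25}9-D\Big),\qquad\e=\frac\gamma{100},\qquad
K=6000.$$

\subsection*{The seminorms}
Let $V$ be the linear span of an orthonormal sequence $(e_i)_{i\ge0}$. Write
its elements as $v=te_0+w$ with $w\perp e_0$. Let
$W_n={\rm Span}\{e_1,\dots,e_n\}$, $V_n=\R e_0\oplus W_n$ and
$$H=\R\oplus_2\ell_2\oplus_2\Big(\sum_{n\ge1}W_n\Big)_2.$$
For $z=(a,(b_n),(c_n))\in H$ and $\alpha\in[-1,1]$, define
\begin{align*}
p_\alpha(z)&=\sup_n|\alpha a+(1-\alpha)b_n|,&
q_1(z)&=\sup_{\#S\le3}\Big(\sum_{n\in S}|b_n|+\Big|a-\sum_{n\in S}b_n\Big|\Big),\\
q_2(z)&=\sup_n|c_n|,&
q_3(z)&=\sup_{\#S\le3}\sum_{n\in S}\max(|b_n|,|c_n|).
\end{align*}
Each of these seminorms is at most $4|z|$. The next lemma is the source of the
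number $25/9$.

\begin{lem}\label{tie}
If $\sup_n|b_n|$ is attained at two distinct indices, then
$q_1(z)\ge\frac{25}9\min_{|\alpha|\le1}p_\alpha(z)$.
\end{lem}

\begin{proof}
We may assume that $p_0(z)=1$ and that one of the two coordinates equals $1$.
If the other equals $-1$, then $q_1(z)\ge2+|a|\ge3\min(p_0(z),p_1(z))$.

Suppose that both equal $1$, and let $s=-\inf_nb_n\in[0,1]$. Then
$$q_1(z)\ge2+s+|a-2+s|=\max(4-a,\,a+2s).$$
If $a\le1$, this is at least $3=3p_0(z)$. If $a>1$, take
$\alpha=-(1-s)/(2a-1+s)\in[-1,0]$. Since $-s\le b_n\le1$, we have
$p_\alpha(z)\le a(1+s)/(2a-1+s)$. It remains to see that
$$\phi(a)=\frac{\max(4-a,\,a+2s)}{1+s}\Big(2-\frac{1-s}a\Big)\ge\frac{25}9
\qquad(a\ge1).$$
The function $\phi$ is concave on $[1,2-s]$ and increasing on $[2-s,\infty)$.
Moreover $\phi(1)=3$ and $\phi(2-s)=1+4/(2+s-s^2)\ge25/9$.
\end{proof}

Let $\cN$ be the finite family consisting of $q_1,q_2,q_3$ and of the
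$p_\alpha$, with $\alpha$ in a finite $\e/(2K)$-net of $[-1,1]$ containing $0$.
Define $J_n:V_n\to H$ as follows: $J_n(te_0+w)$ has coordinates $a=b_n=t$ and
$c_n=w$, and all the others vanish. Then $|J_nv|^2=2t^2+|w|^2$ and
$$p_\alpha(J_nv)=q_1(J_nv)=|t|,\qquad q_2(J_nv)=|w|,\qquad
q_3(J_nv)=\max(|t|,|w|).$$
None of these values depends on $n$. We write $\bar\nu(v)=\nu(J_nv)$ for
$\nu\in\cN$.

Call $v$ a \emph{test vector} if $(|t|,|w|)$ is $(1,0)$, $(0,1)$ or $(1,1)$.
For such a $v$, define the $4$-Lipschitz function
$$\Theta_v(z)=\max\big\{{\rm dist}(\nu(z),[1,D])\ ;\ \nu\in\cN,\
\bar\nu(v)=1\big\}.$$

\subsection*{The spaces $X$ and $M$}
For a Hilbert space $G$, identify $\R^d\otimes G$ with the Hilbert sum $G^d$.
For $u\in\R^d$ and $x\in G^d$, put $u\cdot x=\sum_ku(k)x(k)\in G$. Let $\theta$
be uniformly distributed on the unit sphere of $\R^d$. The normalized trace of
a linear map $A:\R^d\to G^d$ is
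$$\tau(A)=\E\,(\theta\cdot A\theta)\in G.$$
Let $\mathcal I=\cN\times\{1,\dots,3d^4\}$, and let $\nu_i$ be the first
coordinate of $i\in\mathcal I$.

\begin{lem}\label{random}
For all large $d$ there are unit vectors $(u_i)_{i\in\mathcal I}$ in $\R^d$
with the following property. For every Hilbert space $G$, every linear map
$A:\R^d\to G^d$ of norm at most $K$ and every $\nu\in\cN$, there is $i$ with
$\nu_i=\nu$ such that
\begin{enumerate}[i)]
\item $|u_i\cdot Au_i-\tau(A)|\le\e$;
\item $|Au_i|\le\E|A\theta|+\e$;
\item $|u_j\cdot Au_i|\le\E|u_j\cdot A\theta|+\e$ for all $j\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix entries of $A$ span a subspace of $G$ of dimension at most $d^2$, so
we may assume $G=\R^{d^2}$. The operators of norm at most $K$ then have an
$\e/3$-net of cardinality at most $(1+6K/\e)^{d^4}$. It suffices to obtain
i)--iii) on this net, with $\e/3$ in place of $\e$.

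Choose the $u_i$ independently and uniformly on the sphere, and fix $A$ and
$\nu$. For a scalar matrix $B$ we have
${\rm Var}\langle\theta,B\theta\rangle\le2\|B\|_{HS}^2/d^2$. Summing over the
coordinates of $G$ gives $\E|\theta\cdot A\theta-\tau(A)|^2\le2K^2/d$. The left
sides of i)--iii) are $2K$-Lipschitz functions of $u_i$. By concentration on
the sphere, there is $c=c(\e)>0$ such that, for large $d$:
\begin{itemize}
\item the probability that i) or ii) fails for a given $i$ is at most
$e^{-cd}$;
\item for given $j\ne i$ and any fixed value of $u_j$, the probability that the
inequality in iii) fails is at most $e^{-cd}$.
\end{itemize}

Suppose that all $3d^4$ indices with $\nu_i=\nu$ fail. Give each a witness
$j(i)$, equal to $i$ if i) or ii) fails, and to an index violating iii)
otherwise. Consider the graph on these indices with the edges $\{i,j(i)\}$,
$j(i)\ne i$. Each of its subgraphs has at most as many edges as vertices, so it
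is $3$-colourable. Hence there is a set $I$ of $d^4$ failing indices such that
$j(i)\notin I\setminus\{i\}$ for all $i\in I$.

For fixed $I$ and fixed witnesses of this kind, the failures are independent
conditionally on $(u_j)_{j\notin I}$. There are at most
$(\#\mathcal I)^{2d^4}$ choices of $I$ and of the witnesses. So the probability
that the conclusion fails is at most
$$\#\cN\,\big[(1+6K/\e)(\#\mathcal I)^2e^{-cd}\big]^{d^4},$$
which tends to $0$ as $d\to\infty$.
\end{proof}

For any unit vectors $u_i$, we have
$\E\max_i|\langle u_i,\theta\rangle|=O(\sqrt{\log(\#\mathcal I)/d})$. We can
therefore fix $d$ and $(u_i)$ as in Lemma \ref{random} with
$$\E\max_i|\langle u_i,\theta\rangle|\le10^{-4},\qquad 12K/\sqrt d\le\e.$$
Let $X$ be $\R^d\otimes H$ with the norm
\begin{equation}\label{norm}
\|x\|=\max\Big(10^{-3}|x|,\ \max_i10^{-1}|u_i\cdot x|,\
\max_i\nu_i(u_i\cdot x)\Big).
\end{equation}
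It is isomorphic to $\ell_2$. Let $E=\R^d\otimes V$ and $E_n=\R^d\otimes V_n$.
For $x\in E_n$ put $\|x\|_E=\|(I\otimes J_n)x\|$. This does not depend on $n$,
and $10^{-3}|x|\le\|x\|_E\le|x|$. Finally let
$$M=\Big\{\sum_{k=0}^n(k+1)\,m_k\otimes e_k\ ;\ n\ge0,\ m_k\in\mathbb Z^d\Big\}
\subset(E,\|\cdot\|_E).$$
This space is locally finite. Each finite subset lies in some $E_n$, and so
embeds isometrically into $X$.

\subsection*{Traces of derivatives}
The seminorms of $\cN$ extend to any ultrapower of $H$ by taking limits. So do
$\Theta_v$ and the norm \eqref{norm}.

\begin{lem}\label{linear}
Let $G$ be an ultrapower of $H$, $v$ a test vector, and $A:\R^d\to G^d$ a
linear map with $\|x\otimes v\|_E\le\|Ax\|\le D\|x\otimes v\|_E$ for all $x$.
Then $\Theta_v(\tau(A))\le4\e$.
\end{lem}

\begin{proof}
We have
$\|x\otimes v\|_E\le\max(\sqrt3\cdot10^{-3}|x|,\max_i|\langle u_i,x\rangle|)$.
So $A$ has norm at most $3000$, and $\E\|A\theta\|\le6\cdot10^{-3}$. By
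\eqref{norm}, $\E|A\theta|\le6$ and $\E|u_j\cdot A\theta|\le0.06$ for all $j$.

Let $\nu\in\cN$ satisfy $\bar\nu(v)=1$, and take $i$ from Lemma \ref{random}.
Then $\|u_i\otimes v\|_E=1$, so $1\le\|Au_i\|\le D$. By ii), $|Au_i|\le7$, and
the first two terms of \eqref{norm} at $Au_i$ are less than $1$. By iii),
$\nu_j(u_j\cdot Au_i)\le4(0.06+\e)<1$ for $j\ne i$. Therefore
$\nu(u_i\cdot Au_i)=\|Au_i\|\in[1,D]$, and we conclude by i).
\end{proof}

Below, $g$ and $g'$ are independent standard Gaussian vectors in $\R^d$ and
$\R^m$, $m\ge0$. Derivatives are denoted by $\partial$.

\begin{lem}\label{gauss}
Let $G$ be a Hilbert space and let $f:\R^d\times\R^m\to G^d$ be $K$-Lipschitz.
Put $z=\tau(\partial_xf(g,g'))$ and
$\Phi_f(x,y)=\frac1d\,x\cdot(f(x,y)-\E f(g,y))$. Then
\begin{enumerate}[i)]
\item $\E|z-\Phi_f(g,g')|^2\le2K^2/d$;
\item $\E|\psi(z)-\E\psi(z)|\le\e$ for every $2$-Lipschitz $\psi:G\to\R$.
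\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde f(x,y)=f(x,y)-\E f(g,y)$. We have
$\|\partial_xf\|_{HS}^2\le dK^2$, so the Gaussian Poincar\'e inequality gives
$\E|\tilde f(g,y)|^2\le dK^2$ for all $y$. For a Lipschitz vector field
$\varphi$ on $\R^d$, Gaussian integration by parts gives
$$\E\big(\langle g,\varphi(g)\rangle-{\rm div}\,\varphi(g)\big)^2
=\E|\varphi(g)|^2+\E\,{\rm tr}\big((\partial\varphi(g))^2\big)
\le\E|\varphi(g)|^2+\E\|\partial\varphi(g)\|_{HS}^2.$$
Apply this to the components of $\tilde f(\cdot,y)$ along an orthonormal basis
of $G$, sum, and divide by $d^2$. This proves i).

The gradient of $\psi\circ\Phi_f$ has norm at most $2(|\tilde f|+2K|x|)/d$. The
Gaussian $L_2$ norm of this bound is at most $6K/\sqrt d$. By the Poincar\'e
inequality and i), the standard deviation of $\psi(z)$ is at most
$(6+2\sqrt2)K/\sqrt d\le\e$.
\end{proof}

\begin{lem}\label{approx}
There is $\delta>0$ with the following property. Let $v$ be a test vector and
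$f:\R^d\to X$ a $K$-Lipschitz map such that, for all $x,y$,
$$\|(x-y)\otimes v\|_E-\delta\le\|f(x)-f(y)\|\le D\|(x-y)\otimes v\|_E+\delta.$$
Then $\E\,\Theta_v(\tau(\partial f(g)))\le5\e$.
\end{lem}

\begin{proof}
The statement depends on $v$ only through $(|t|,|w|)$, so we may fix $v$.
Suppose that $f_n$ is a counterexample for $\delta=1/n$, with $f_n(0)=0$. Let
$\mathcal U$ be a free ultrafilter, $G=H_{\mathcal U}$, and
$f(x)=(f_n(x))_{\mathcal U}\in G^d$. The map $f$ satisfies the hypothesis with
$\delta=0$. By Lemma \ref{linear}, $\Theta_v(\tau(\partial f))\le4\e$ almost
everywhere.

The $f_n$ are uniformly Lipschitz. Approximating $g$ in $L_1$ by finitely
valued vectors, we get $\E f(g)=(\E f_n(g))_{\mathcal U}$, and so
$\Phi_f(x)=(\Phi_{f_n}(x))_{\mathcal U}$. The functions
$\Theta_v\circ\Phi_{f_n}$ are equicontinuous on balls and have a common
quadratic bound. Hence
$\lim_{\mathcal U}\E\,\Theta_v(\Phi_{f_n}(g))=\E\,\Theta_v(\Phi_f(g))$. Using
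Lemma \ref{gauss} i) for $f_n$ and for $f$, we obtain
$$\lim_{\mathcal U}\E\,\Theta_v(\tau(\partial f_n(g)))
\le4\e+8\sqrt2K/\sqrt d<5\e,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Suppose that $F_0:M\to X$ satisfies
$$\|x-y\|_E\le\|F_0(x)-F_0(y)\|\le D\|x-y\|_E.$$
It is $3000$-Lipschitz for the Hilbert norms. By Kirszbraun's theorem it
extends, with the same constant, to the Hilbert completion of $E$. Let
$(g_i)_{i\ge0}$ be independent standard Gaussian vectors in $\R^d$, and put
$$F(x)=\E\,F_0\Big(x+\sum_{i\ge0}2^{-i}g_i\otimes e_i\Big).$$
The map $F$ is $3000$-Lipschitz, of class $C^1$ on each $E_k$, and at bounded
distance from $F_0$. Since $M\cap E_k$ is a lattice of full rank in $E_k$,
there are constants $C_k>0$ such that
\begin{equation}\label{coarse}
\|x-y\|_E-C_k\le\|F(x)-F(y)\|\le D\|x-y\|_E+C_k\qquad(x,y\in E_k).
\end{equation}
For $x\in E$, define a linear map $L(x):V\to H$ by
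$$L(x)v=\tau\big(h\mapsto\partial F(x)(h\otimes v)\big).$$
Its norm is at most $K$, and $x\mapsto L(x)v$ is continuous on each $E_k$.

Let $\omega(s)=\min(1,\max(0,s))$. Choose a continuous function $R$ on
$[3,\infty)$ with $R(\kappa)\ge2C_{\lceil\kappa\rceil}/\delta$, and set
$$Y_\kappa=R(\kappa)\sum_{i\ge0}\omega(\kappa+1-i)\,g_i\otimes e_i
\in E_{\lceil\kappa\rceil}.$$
Let $v$ be a test vector supported on $\{i\le\kappa\}$, and write
$R=R(\kappa)$. Then $Y_\kappa=Y'+R\,g\otimes v/|v|$, with $Y'$ independent of
the standard Gaussian vector $g$. By \eqref{coarse}, for each value of $Y'$,
Lemma \ref{approx} applies to $x\mapsto\frac{|v|}RF(Y'+R\,x\otimes v/|v|)$.
This gives
\begin{equation}\label{A}
\E\,\Theta_v(L(Y_\kappa)v)\le5\e.
\end{equation}
Moreover $Y'=R\,Bg'$, where $B$ is a linear contraction with range orthogonal
to $\R^d\otimes v$. If $|v|=1$, Lemma \ref{gauss} ii) applied to
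$(x,y)\mapsto F(R(x\otimes v+By))/R$ gives, for every $2$-Lipschitz $\psi$,
\begin{equation}\label{B}
\E\big|\psi(L(Y_\kappa)v)-\E\psi(L(Y_\kappa)v)\big|\le\e.
\end{equation}
All expectations below are continuous in $\kappa$, by bounded convergence.

\medskip
\emph{Step 1: the direction $e_0$ stays in the first coordinates.} Let
$z_\kappa=L(Y_\kappa)e_0$, and for $N\ge1$ let
$$\psi_N(z)=\max_{n\le N}|b_n|-\sup_{n>N}|b_n|.$$
Let $|z|\le K$ and $\Theta=\Theta_{e_0}(z)$. By the choice of the net,
$p_\alpha(z)\ge1-\Theta-\e$ for all $\alpha\in[-1,1]$. Changing one coordinate
$b_n$ by $|\psi_N(z)|$ produces a vector to which Lemma \ref{tie} applies. So
$$D+\Theta+4|\psi_N(z)|\ge\tfrac{25}9\big(1-\Theta-\e-4|\psi_N(z)|\big),$$
which implies $|\psi_N(z)|\ge\gamma-\Theta-\e$. By \eqref{A} and \eqref{B},
$|\E\psi_N(z_\kappa)|\ge\gamma-7\e>0$. Thus the sign of $\E\psi_N(z_\kappa)$
does not depend on $\kappa$.

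As $N\to\infty$, $\E\psi_N(z_3)$ tends to $\E p_0(z_3)\ge1-5\e$. So we can fix
$N$ such that $\E\psi_N(z_\kappa)>0$ for all $\kappa$. Let
$r_0(z)=\max_{n\le N}|b_n|$. It equals $p_0(z)$ minus the negative part of
$\psi_N(z)$. By \eqref{A} and \eqref{B},
\begin{equation}\label{r0}
\E\,r_0(z_\kappa)\ge1-6\e\qquad(\kappa\ge3).
\end{equation}

\medskip
\emph{Step 2: a random direction leaves every finite set of coordinates.} Let
$(\xi_i)$ be independent random signs, independent of $(g_i)$. Put
$$w_\kappa=\sum_{i\ge1}\sigma_i\xi_ie_i,\qquad
\sigma_i=\frac{\omega(\kappa-i)}{(\sum_{l\ge1}\omega(\kappa-l)^2)^{1/2}},\qquad
z'_\kappa=L(Y_\kappa)w_\kappa.$$
Then $w_\kappa$ and $e_0\pm w_\kappa$ are test vectors supported on
$\{i\le\kappa\}$, and $\sigma_i^2\le1/(\kappa-2)$. The orthogonal projection
$P_m$ of $H$ onto the coordinates $c_1,\dots,c_m$ has rank at most $m^2$.
Averaging over the signs, we get
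$\E|P_mz'_\kappa|^2\le\E\|P_mL(Y_\kappa)\|_{HS}^2/(\kappa-2)$. Hence
\begin{equation}\label{escape}
\E|P_mz'_\kappa|\le\frac{mK}{\sqrt{\kappa-2}}.
\end{equation}

\medskip
\emph{Step 3: the contradiction.} Fix $\kappa_0$ with
$2NK/\sqrt{\kappa_0-2}\le\e$. Put
$$r_1(z)=\max_{N<n\le N'}|c_n|,\qquad r_2(z)=\sup_{n>N'}|c_n|,\qquad
\psi=r_1-r_2,$$
where $N'>N$ is so large that $\E\,r_2(z'_{\kappa_0})\le\frac14$. From now on
$\kappa\ge\kappa_0$. By \eqref{A} for $w_\kappa$ and $q_2$, and by
\eqref{escape} with $m=N$,
\begin{equation}\label{max}
\E\max(r_1,r_2)(z'_\kappa)\ge1-6\e.
\end{equation}
So $\E\psi(z'_{\kappa_0})>0$. By \eqref{escape}, $\E\,r_1(z'_\kappa)\to0$, so
$\E\psi(z'_\kappa)<0$ for large $\kappa$. Fix $\kappa>\kappa_0$ with
$\E\psi(z'_\kappa)=0$.

We claim that $\E|\psi(z'_\kappa)|\le3\e$. By \eqref{B}, $\psi(z'_\kappa)$ is
within $\e$ in $L_1$ of its conditional expectation given $\xi$. For $l=1,2$,
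the function
$$\xi\mapsto\E\,r_l\Big(L(Y_\kappa)\sum_i\sigma_i\xi_ie_i\Big),$$
where the expectation is over $Y_\kappa$ only, is convex and
$K/\sqrt{\kappa-2}$-Lipschitz. By the Efron--Stein inequality, a convex
$\lambda$-Lipschitz function of independent signs has standard deviation at
most $2\lambda$. Here $2\lambda\le\e$, and the claim follows.

Since $r_1+r_2=2\max(r_1,r_2)-|\psi|$, the claim, \eqref{r0} and \eqref{max}
give
$$\E\big(r_0(z_\kappa)+r_1(z'_\kappa)+r_2(z'_\kappa)\big)\ge3-21\e.$$
The seminorms $r_0,r_1,r_2$ involve disjoint sets of indices. Take for $S$ in
the definition of $q_3$ the three indices at which $r_0(z)$, $r_1(z')$ and
$r_2(z')$ are attained. The triangle inequality then gives
$$r_0(z)+r_1(z')+r_2(z')\le\tfrac12\big(q_3(z+z')+q_3(z-z')\big)
\qquad(z,z'\in H).$$
By \eqref{A} for $e_0\pm w_\kappa$, we have
$\E\,q_3(z_\kappa\pm z'_\kappa)\le D+5\e$. Therefore $D\ge3-26\e$. As
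$\e\le1/900$, this contradicts $D<25/9$. Hence $c_X(M)\ge D$.
\end{proof}

\end{document}
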